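\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}
\newcommand{\df}[1]{\emph{\textbf{#1}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\VCat}{\V\text{-}\mathsf{Cat}}
\newcommand{\VSym}{\VCat_{\mathrm{sym}}}
\newcommand{\PMet}{\mathsf{BPMet}}
\newcommand{\catC}{\mathsf{C}}
\newcommand{\ftF}{\mathsf{F}}
\newcommand{\ftG}{\mathsf{G}}
\newcommand{\ftH}{\mathsf{H}}
\newcommand{\ftS}{\mathsf{S}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\rel}[1]{\mathsf{#1}}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Characteristic Logics for Behavioural Distances beyond Kantorovich Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
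\titlerunning{Characteristic Logics beyond Kantorovich Functors}
\institute{}
\maketitle

\begin{abstract}
Every functor on (quantale-valued) metric spaces equips its coalgebras with a behavioural distance. Goncharov, Hofmann, Nora, Schr\"oder and Wild proved that such a functor is Kantorovich precisely when it preserves isometries, and derived characteristic modal logics for this case. For the other functors they proposed heterogeneous logics, whose modalities may change the space of truth values. We remove the hypothesis on isometries and determine what this costs. If modalities may be \emph{partial}, then every functor is Kantorovich, and every functor of bounded branching has a characteristic infinitary logic; for locally non-expansive functors, the standard truth values suffice. If modalities are everywhere defined, as in the proposal, then all functors of bounded branching have a characteristic heterogeneous logic \emph{if and only if there is a proper class of measurable cardinals}. Without these cardinals, a locally non-expansive lifting of a finitary polynomial functor has a finite coalgebra with two states at behavioural distance~$1$ whose logical distance is~$0$, whatever the truth values, arities and modal depths. For accessible functors, no large cardinals are needed.
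\end{abstract}

\section{Introduction}

A behavioural distance says how far apart two states of a quantitative system are. A \emph{characteristic logic} explains this value: it is the largest deviation that modal formulas detect. In the coalgebraic approach, the type of the system and the way distances propagate along transitions are both given by a functor~$\ftF$ on metric spaces or, more generally, on categories enriched in a quantale~\cite{BBKK18,FGH23}. One would like to know which functors have a characteristic logic.

Goncharov et al.~\cite{GHN23} show that $\ftF$ is \emph{Kantorovich}, i.e.\ that its distances are determined by predicate liftings, iff it preserves isometries. Using the Hennessy-Milner theorem of~\cite{FGH23}, they obtain a characteristic logic for each functor on $1$-bounded pseudometric spaces that preserves isometries, is locally non-expansive, and has a dense $\omega$-bounded subfunctor. The first hypothesis excludes natural constructions, among them total variation distance and the subdominant ultrametric. For such functors, the concluding section of~\cite{GHN23} proposes \emph{heterogeneous} logics, in which a modality may take its arguments from one space of truth values and return a value in another.

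We drop the hypothesis on isometries and settle how far this proposal goes. Our results are as follows (see also Table~\ref{tab:summary}).
\begin{itemize}
\item \emph{Every} functor is Kantorovich w.r.t.\ \emph{partial} predicate liftings that take standard and crisp predicates as arguments. We identify exactly when partiality or crisp arguments can be omitted; omitting both gives the theorem of~\cite{GHN23} (Theorem~\ref{thm:kant}).
\item Every bounded functor, over any quantale, has a characteristic logic with partial modalities (Theorem~\ref{thm:partial}). Under the hypotheses of~\cite{GHN23} other than preservation of isometries, this logic needs only the truth values $[0,1]$ (Corollary~\ref{cor:unit}).
\item Every accessible functor has a characteristic heterogeneous logic with \emph{total} modalities (Theorem~\ref{thm:acc}).
\item Our main result is that total modalities suffice for all bounded functors \emph{iff there is a proper class of measurable cardinals}. The equivalence remains true if one considers only locally non-expansive liftings of finitary polynomial functors to pseudometric spaces (Theorem~\ref{thm:main}).
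\end{itemize}
Unlike the logics of~\cite{GHN23}, ours are infinitary. This cannot be avoided: once isometries are not preserved, formulas of finite depth fail even for very simple functors (Example~\ref{ex:depth}).

\begin{table}[t]
\centering
\begin{tabular}{l|c|c|c}
Functors & \ Finite depth\ \ & Total modalities & \ Partial modalities\\\hline
accessible\ \ & no & yes & yes\\
bounded & no & \ iff measurables are unbounded\ \ & yes
\end{tabular}
\medskip
\caption{Does every functor of the given kind have a characteristic logic?}
\label{tab:summary}
\end{table}

\paragraph*{Related Work}
Coalgebraic Hennessy-Milner theorems for distances have been proved for Kantorovich and codensity liftings~\cite{KM18,KKK21}, for lax extensions~\cite{WS22}, and for Kantorovich functors~\cite{FGH23}. Generalized predicate liftings that represent an arbitrary functor lifting appear in~\cite[Section~3]{GHN23}, without an expressivity result. The recent theorem of~\cite{GNR26} concerns heterogeneous \emph{conformances}; here, the adjective refers to the sorts of formulas. The link between injective truth value objects and preservation of isometries comes from~\cite{Kom20,GHN23}, and our proof of Theorem~\ref{thm:kant} follows the one in~\cite{GHN23}. Deriving expressivity from the terminal sequence is due to Pattinson~\cite{Pat04}. Worrell~\cite{Wor99} proved that this sequence converges for accessible functors that preserve monomorphisms (see also~\cite{AMM23}); the functors in Theorem~\ref{thm:partial} need not have either property.

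The proof of Theorem~\ref{thm:main} adapts three classical ideas. These are Shelah's use of partition cardinals to compare labelled trees~\cite{She82}, which extends the method of Nash-Williams; the connection between measurable cardinals and homomorphisms on powers of a field~\cite{BZ57}; and the encoding of relational systems in graphs~\cite{PT80}.

\section{Preliminaries}

We fix notation for enriched categories and coalgebras, following~\cite{GHN23}, and collect the set theory we use.

\subsection{Quantale-Enriched Categories}

Let $(\V,\otimes,k)$ be a commutative unital quantale. A \df{$\V$-category} is a set $X$ with values $X(x,y)\in\V$ such that $k\le X(x,x)$ and $X(x,y)\otimes X(y,z)\le X(x,z)$. A \df{$\V$-functor} is a map $f\colon X\to Y$ with $X(x,y)\le Y(fx,fy)$. Throughout, $\catC$ is either the resulting category $\VCat$ or its full subcategory $\VSym$ of symmetric $\V$-categories. For $[0,1]$ with the reversed order and truncated addition, $\VSym$ is the category $\PMet$ of $1$-bounded pseudometric spaces and non-expansive maps. When we write distances in $\PMet$ as $d(x,y)$, we use the numerical order.

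A cone $(f_i\colon X\to Y_i)_i$ is \df{initial} if $X(x,y)=\bigwedge_i Y_i(f_ix,f_iy)$ for all $x,y$. Initial morphisms in $\PMet$ are the isometries. An \df{embedding} is an injective initial morphism, and a \df{subspace} is a subset with the restricted structure. Limits and colimits in $\catC$ exist and are formed on underlying sets; limit cones are initial.

We write $\Omega$ for the standard object of truth values: $(\V,\hom)$ in $\VCat$, and its symmetrization in $\VSym$. In $\PMet$ this is the Euclidean unit interval. We write $\BB$ for the two-element $\V$-category all of whose structure values are~$\top$. Every map into $\BB$ is a $\V$-functor, and we call such maps \df{crisp predicates}.

\begin{proposition}[{see \cite[Sections~2 and~5]{GHN23}}]\label{prop:omega}
Morphisms into $\Omega$ extend along initial morphisms. For each $X$ in $\catC$, the morphisms $X\to\Omega$ form an initial cone.
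\end{proposition}
Morphisms into $\BB$ evidently extend along embeddings and separate points. A functor on $\catC$ is \df{locally monotone} if it preserves the preorder on morphisms in which $f\le g$ means $k\le Y(fx,gx)$ for all~$x$. A functor on $\PMet$ is \df{locally non-expansive} if it does not increase the supremum distance between parallel maps; it is then locally monotone.

\subsection{Coalgebras and Behavioural Distance}

Let $\ftF\colon\catC\to\catC$ be a functor. A \df{coalgebra} is a morphism $\alpha\colon X\to\ftF X$, and $f\colon(X,\alpha)\to(Y,\beta)$ is a coalgebra morphism if $\beta\cdot f=\ftF f\cdot\alpha$. As in~\cite{FGH23,GHN23}, \df{behavioural distance} is
\[
\bd_\alpha(x,y)=\bigvee\{Y(fx,fy)\mid f\colon(X,\alpha)\to(Y,\beta)\text{ a coalgebra morphism}\}.
\]
The \df{terminal sequence} consists of $Z_0=1$, $Z_{i+1}=\ftF Z_i$, and $Z_i=\lim_{j<i}Z_j$ at limit ordinals. Its connecting morphisms $z_{i,j}\colon Z_i\to Z_j$, $j\le i$, satisfy $z_{i+1,j+1}=\ftF z_{i,j}$. Each coalgebra has a unique cone $\alpha_i\colon X\to Z_i$ with $\alpha_{i+1}=\ftF\alpha_i\cdot\alpha$.

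\begin{defn}
The functor $\ftF$ is \df{$\kappa$-bounded} if each element of each $\ftF X$ lies in the image of $\ftF X_0$ for some subspace $X_0\subseteq X$ of cardinality less than~$\kappa$. It is \df{bounded} if this holds for some cardinal~$\kappa$. We call $\ftF$ \df{nearly bounded} if it is bounded, or if it is a locally non-expansive functor on $\PMet$ with a bounded subfunctor that is dense in every~$\ftF X$.
\end{defn}
Liftings of finitary set functors are $\omega$-bounded. \df{Accessible} functors, which preserve $\kappa$-directed colimits for some regular~$\kappa$, are bounded too. Boundedness is the weaker condition, as it allows the distance between two elements of $\ftF X$ to depend on arbitrarily large parts of~$X$.

\subsection{Measurable Cardinals}

Since functors are classes, we work in G\"odel-Bernays set theory with choice for sets; one may equally use ZFC and definable functors. An uncountable cardinal $\kappa$ is \df{measurable} if it carries a non-principal $\kappa$-complete ultrafilter. We use the following facts~\cite[Chapter~10]{Jec03}.
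\begin{description}
\item[(M1)] A measurable cardinal $\kappa$ is strongly inaccessible. Its ultrafilter can be chosen so that every colouring of the $n$-element subsets of $\kappa$ ($n<\omega$) with fewer than $\kappa$ colours has a homogeneous set in the ultrafilter.
\item[(M2)] If $\nu$ is infinite and some set carries a non-principal $\nu^+$-complete ultrafilter, then there is a measurable cardinal above~$\nu$.
\end{description}
There are no measurable cardinals in the constructible universe~\cite[Chapter~17]{Jec03}.

\section{Partial Predicate Liftings}

By the Yoneda lemma, an $I$-ary predicate lifting for $\ftF$ amounts to a morphism $\ftF(\Omega^I)\to\Omega$. We relax this in two ways: arguments may have other sorts, and they may be subject to a constraint, such as the first being pointwise below the second.

\begin{defn}
A \df{partial predicate lifting} with \df{sorts} $(A_i)_{i\in I}$ in $\catC$ consists of a subspace $D\subseteq\prod_iA_i$, its \df{domain}, and a morphism $\lambda\colon\ftF D\to\Omega$. It is \df{total} if $D$ is the whole product. For $f\colon X\to D$ we put $\lambda(f)=\lambda\cdot\ftF f$. The functor $\ftF$ is \df{Kantorovich} w.r.t.\ a class of partial predicate liftings if, for each $X$, the morphisms $\lambda(f)\colon\ftF X\to\Omega$ with $\lambda$ in this class form an initial cone.
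\end{defn}
Each initial morphism is a surjective initial morphism followed by an embedding. Each of our two relaxations makes it unnecessary to preserve one of these factors.

\begin{theorem}\label{thm:kant}
A functor $\ftF\colon\catC\to\catC$ is Kantorovich w.r.t.\ the class of all
\begin{enumerate}
\item total predicate liftings with sort $\Omega$ iff it preserves initial morphisms~\textup{\cite{GHN23}};
\item total predicate liftings with sorts $\Omega,\BB$ iff it sends embeddings to initial morphisms;
\item partial predicate liftings with sort $\Omega$ iff it sends surjective initial morphisms to initial morphisms, as every locally monotone functor does;
\item partial predicate liftings with sorts $\Omega,\BB$, without any condition.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:functors}
\begin{enumerate}[wide]
\item Finitely supported distributions with total variation distance form a functor on $\PMet$ that preserves embeddings. It fails the condition in (3) at the map $\BB\to1$.
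\item For a pseudometric space $X$, let $\rho(x,y)$ be the infimum, over all finite chains of points from $x$ to $y$, of the longest step in the chain. This is the \df{subdominant ultrametric}, which underlies single-linkage clustering. As $\rho\le d$, the functor $X\mapsto X_\rho$ is locally non-expansive. It fails the condition in (2) at the inclusion $\{0,1\}\subseteq[0,1]$.
\end{enumerate}
\end{example}

\section{Heterogeneous Coalgebraic Logics}

No syntax is fixed for heterogeneous logics in~\cite{GHN23}. We admit all sorts, all arities, and all connectives and modalities, so that our negative result applies to any particular selection.

\begin{defn}
\df{Formulas} are the well-founded expressions given by
\[
\phi::=c(\phi_i)_{i\in I}\ \mid\ \lambda(\phi_i)_{i\in I},
\]
subject to the proviso below. Here $I$ is a possibly empty set, $\phi_i$ has a sort $A_i$ in $\catC$, and the \df{connective} $c\colon D\to B$ or \df{modality} $\lambda\colon\ftF D\to B$ is a morphism, for a subspace $D\subseteq\prod_iA_i$ again called its domain. The new formula has sort $B$. On a coalgebra $(X,\alpha)$, it denotes the morphism $X\to B$ given by
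\[
\sem{c(\phi_i)_i}=c\cdot\langle\sem{\phi_i}\rangle_i,\qquad
\sem{\lambda(\phi_i)_i}=\lambda\cdot\ftF\langle\sem{\phi_i}\rangle_i\cdot\alpha .
\]
The proviso is that $\langle\sem{\phi_i}\rangle_i$ takes values in $D$ on every coalgebra. A formula is \df{total} if all domains in it are full products, in which case the proviso is void. The \df{depth} of a formula is the supremum of the depths of its arguments, plus one in the case of a modality.
\end{defn}
We write $\langle\phi_i\rangle_i$ and $\bigcirc\phi$ when the connective, respectively the unary modality, is an identity morphism. The logics of~\cite{FGH23,GHN23} consist of finite total formulas with the single sort~$\Omega$, and the modalities proposed in~\cite{GHN23} are total.

A class $L$ of formulas determines the \df{logical distance}
\[
\ld^L_\alpha(x,y)=\bigwedge\{B(\sem\phi(x),\sem\phi(y))\mid\phi\in L\text{ of sort }B\}.
\]
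By induction on formulas, $\sem\phi_\alpha=\sem\phi_\beta\cdot f$ for each coalgebra morphism $f\colon(X,\alpha)\to(Y,\beta)$. Hence $\bd_\alpha\le\ld_\alpha^L$. We call $L$ \df{expressive}, or characteristic, if equality holds on all coalgebras.

Sorts can be traded for domains, much as in Theorem~\ref{thm:kant}:

\begin{proposition}\label{prop:sorts}
For every set of formulas there is a set of formulas with the same logical distance that
\begin{enumerate}
\item are total and use only the sort $\Omega$, if $\ftF$ preserves initial morphisms;
\item are total and use only the sorts $\Omega,\BB$, if $\ftF$ preserves embeddings;
\item use only the sort $\Omega$, if $\ftF$ is locally monotone;
\item use only the sorts $\Omega,\BB$, for arbitrary $\ftF$.
\end{enumerate}
\end{proposition}
No choice of sorts or domains, however, makes up for infinite depth.

\begin{example}\label{ex:depth}
Let $[0,1]\boxplus X$ be the set $[0,1]\times X$ with the truncated sum of the two distances, and put $\ftF X=([0,1]\boxplus X)+X_\rho$. This is an accessible, locally non-expansive lifting of a finitary polynomial functor. Consider the discrete coalgebra with states $x_t,y_t$ for $t\in[0,1]$ and transitions $x_t\mapsto(t,x_t)$ and $y_t\mapsto x_t$. Then $y_0$ and $y_1$ have behavioural distance~$1$, and logical distance~$0$ w.r.t.\ all formulas of finite depth.
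\end{example}

\section{Expressivity of Heterogeneous Coalgebraic Logics}

Theorem~\ref{thm:kant} does not by itself give expressivity. The domains it uses depend on the space under consideration, whereas a formula has to respect its domains on all coalgebras.

\subsection{Partial Modalities}

The terminal sequence provides suitable domains. Define formulas $\tau_i$ of sort $Z_i$ by
\[
\tau_{i+1}=\bigcirc\tau_i,\qquad \tau_i=\langle\tau_j\rangle_{j<i}\quad\text{for $i=0$ or a limit ordinal},
\]
where the tuple has domain $Z_i\subseteq\prod_{j<i}Z_j$. Then $\sem{\tau_i}=\alpha_i$, and the proviso holds simply because the $\alpha_i$ form a cone. These formulas lead to the following result.

\begin{theorem}\label{thm:partial}
Every nearly bounded functor on $\catC$ has an expressive set of formulas that use only the sorts $\Omega$ and $\BB$.
\end{theorem}
By Proposition~\ref{prop:sorts}(3) and (2), respectively, we obtain:

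\begin{corollary}\label{cor:unit}
Every locally non-expansive functor on $\PMet$ with a dense $\omega$-bounded subfunctor has an expressive set of formulas whose only sort is $[0,1]$.
\end{corollary}

\begin{corollary}
Every bounded functor on $\catC$ that preserves embeddings has an expressive set of total formulas with sorts $\Omega$ and $\BB$.
\end{corollary}
The second corollary covers total variation distance, the application suggested in~\cite{GHN23}.

\subsection{Total Modalities}

Total formulas can form products, but not limits. The counterpart of the terminal sequence is therefore the sequence of sorts and formulas
\begin{equation}\label{eq:P}
P_i=\prod_{j<i}\ftF P_j,\qquad \pi_i=\langle\bigcirc\pi_j\rangle_{j<i}.
\end{equation}
The space $P_i$ contains incoherent tuples, which describe no state. If $\ftF$ does not preserve isometries, these extra points may shorten distances in $\ftF P_i$. For accessible functors, this effect eventually disappears.

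\begin{theorem}\label{thm:acc}
Every accessible functor on $\catC$ has an expressive set of total formulas.
\end{theorem}
For the size condition used in~\cite{GHN23}, the answer depends on large cardinals.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item There is a proper class of measurable cardinals.
\item For every quantale $\V$, every nearly bounded functor on $\VCat$ or $\VSym$ has an expressive set of total formulas.
\item For every locally non-expansive lifting of a finitary polynomial set functor to $\PMet$, states at behavioural distance $1$ in a finite coalgebra have non-zero logical distance w.r.t.\ the class of all total formulas.
\end{enumerate}
\end{theorem}
In particular, (2) and (3) are false in the constructible universe, while Corollary~\ref{cor:unit} holds there for all functors in~(3).

For (1)$\Rightarrow$(2), a partition argument finds a measurable $\kappa$ at which $\ftF$ is continuous along~\eqref{eq:P}. Limits along an ultrafilter on $\kappa$ then make $P_\kappa$ a coalgebra and $\sem{\pi_\kappa}$ a coalgebra morphism. For (3)$\Rightarrow$(1), we use the absence of large measurable cardinals to build a pattern for each ordinal, and a functor that puts two states at distance $0$ whenever some pattern is present. The sort of every total formula contains a pattern. In a coalgebra, however, a pattern would force another one for a smaller ordinal.

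\section{Conclusions and Future Work}

Preservation of isometries is not needed for a logical characterization of behavioural distance. Partial modalities give one for all bounded functors, and total heterogeneous modalities give one for all accessible functors. Whether the latter also handle all bounded functors is equivalent to the existence of a proper class of measurable cardinals.

Our counterexample is specific to pseudometric spaces, and we have not classified the quantales for which it has an analogue. It also concerns only well-founded formulas. It would be useful to find concrete fixpoint logics for functors such as the one in Example~\ref{ex:depth}.

\begin{thebibliography}{99}
\bibitem{AMM23} Ad\'amek, J., Milius, S., Moss, L.S.: Terminal coalgebras in countably many steps. arXiv:2303.11071
\bibitem{BBKK18} Baldan, P., Bonchi, F., Kerstan, H., K\"onig, B.: Coalgebraic behavioral metrics. Log. Methods Comput. Sci. \textbf{14}(3) (2018)
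\bibitem{BZ57} Bia{\l}ynicki-Birula, A., \.Zelazko, W.: On the multiplicative-linear functionals on the Cartesian product of abstract algebras. Bull. Acad. Polon. Sci. Cl. III \textbf{5} (1957)
\bibitem{FGH23} Forster, J., Goncharov, S., Hofmann, D., Nora, P., Schr\"oder, L., Wild, P.: Quantitative Hennessy-Milner theorems via notions of density. In: CSL 2023. arXiv:2207.09187
\bibitem{GHN23} Goncharov, S., Hofmann, D., Nora, P., Schr\"oder, L., Wild, P.: Kantorovich functors and characteristic logics for behavioural distances. In: FoSSaCS 2023. arXiv:2202.07069
\bibitem{GNR26} Guthmann, F., Nora, P., Rot, J., Schr\"oder, L., Wild, P.: Expressive logics for heterogeneous quantitative conformances. arXiv:2611.36239
\bibitem{Jec03} Jech, T.: Set Theory, 3rd edn. Springer (2003)
\bibitem{Kom20} Komorida, Y.: Injective objects and fibered codensity liftings. In: CMCS 2020
\bibitem{KKK21} Komorida, Y., Katsumata, S., Kupke, C., Rot, J., Hasuo, I.: Expressivity of quantitative modal logics: categorical foundations via codensity and approximation. In: LICS 2021. arXiv:2105.10164
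\bibitem{KM18} K\"onig, B., Mika-Michalski, C.: (Metric) bisimulation games and real-valued modal logics for coalgebras. In: CONCUR 2018. arXiv:1705.10165
\bibitem{Pat04} Pattinson, D.: Expressive logics for coalgebras via terminal sequence induction. Notre Dame J. Formal Log. \textbf{45}, 19--33 (2004)
\bibitem{PT80} Pultr, A., Trnkov\'a, V.: Combinatorial, Algebraic and Topological Representations of Groups, Semigroups and Categories. North-Holland (1980)
\bibitem{She82} Shelah, S.: Better quasi-orders for uncountable cardinals. Israel J. Math. \textbf{42}, 177--226 (1982)
\bibitem{VPH65} Vop\v{e}nka, P., Pultr, A., Hedrl\'{\i}n, Z.: A rigid relation exists on any set. Comment. Math. Univ. Carolinae \textbf{6}, 149--155 (1965)
\bibitem{WS22} Wild, P., Schr\"oder, L.: Characteristic logics for behavioural hemimetrics via fuzzy lax extensions. Log. Methods Comput. Sci. \textbf{18}(2) (2022)
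\bibitem{Wor99} Worrell, J.: Terminal sequences for accessible endofunctors. In: CMCS 1999. ENTCS, vol.~19
\end{thebibliography}

\clearpage
\appendix
\section{Appendix: Omitted Proofs and Details}

\subsection{Proof of Theorem~\ref{thm:kant}}

In the four cases, let $\mathcal M$ be the class of initial morphisms, embeddings, surjective initial morphisms, and isomorphisms, respectively. Given $X$, form the tuple of all morphisms from $X$ to the permitted sorts. Let $e_X\colon X\to D_X$ be this tuple, corestricted to its image in cases (3) and (4). By Proposition~\ref{prop:omega}, and since crisp predicates separate points, $e_X\in\mathcal M$.

The space $D_X$ is a permitted domain, and every morphism from $X$ to a permitted domain factors through $e_X$ by a tuple of projections. As the morphisms $\ftF D_X\to\Omega$ form an initial cone, $\ftF$ is Kantorovich w.r.t.\ the class in question iff all $\ftF e_X$ are initial. This holds if $\ftF$ sends $\mathcal M$ to initial morphisms.

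Conversely, let $m\colon X\to Y$ be in $\mathcal M$. Extending each component of $e_X$ along $m$ gives $g$ with $e_X=g\cdot m$. In cases (3) and (4), $g$ takes values in $D_X$ because $m$ is surjective. If $\ftF e_X=\ftF g\cdot\ftF m$ is initial, then so is $\ftF m$.

Finally, let $\ftF$ be locally monotone and $m$ surjective and initial. Any section $s$ of $m$ is a $\V$-functor with $1_X\le s\cdot m\le1_X$. So $1\le\ftF s\cdot\ftF m\le1$, and by transitivity $\ftF s\cdot\ftF m$ is initial. Hence $\ftF m$ is initial.\qed

\subsection{Proof of Proposition~\ref{prop:sorts}}

For each formula $\phi$ of sort $B$ and each morphism $h$ from $B$ to a permitted sort, we construct a formula $\phi^h$ of the required kind with $\sem{\phi^h}=h\cdot\sem\phi$. This suffices by Proposition~\ref{prop:omega}.

Let $\phi=\lambda(\phi_i)_i$, with domain $D\subseteq\prod_iA_i$. Let $e\colon D\to D'$ have the components $g\cdot\pr_i$, for all $i$ and all morphisms $g$ from $A_i$ to a permitted sort. Here $D'$ is the full product in cases (1) and (2), and the image in cases (3) and (4). In the four cases, $e$ is initial, an embedding, surjective and initial, and an isomorphism, respectively. So $\ftF e$ is initial, and it is an embedding when $\BB$ is permitted. Hence $h\cdot\lambda=\lambda'\cdot\ftF e$ for some $\lambda'$.

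By induction, the formulas $\phi_i^g$ jointly denote $e\cdot\langle\sem{\phi_i}\rangle_i$, which takes values in~$D'$. We can thus put $\phi^h=\lambda'(\phi_i^g)_{i,g}$. For connectives, use $e$ in place of $\ftF e$.\qed

\subsection{Details of Example~\ref{ex:depth}}

In a $(2^{\aleph_0})^+$-directed colimit, any countably many distances are attained at a common stage. Each value of $\rho$ is the infimum over countably many chains, so $\ftF$ preserves such colimits.

By induction on $\phi$, the map $t\mapsto\sem\phi(x_t)$ is $n$-Lipschitz if $\phi$ has depth at most~$n$. Thus, if $g\colon X\to D$ is the tuple of arguments of a modality in a formula of finite depth, then $g(x_0)$ and $g(x_1)$ are joined by a Lipschitz path in~$D$. So they have distance $0$ in $D_\rho$, and the values of the modality at $y_0$ and $y_1$ have distance~$0$. Connectives preserve this property.

Now let $f$ be a coalgebra morphism into $(Y,\beta)$. Then $d(fy_0,fy_1)\ge\rho(fx_0,fx_1)$. Suppose there is a chain $u_0,\dots,u_m$ from $fx_0$ to $fx_1$ with all steps shorter than~$1$. Then all $\beta(u_j)$ lie in the first summand, say $\beta(u_j)=(t_j,u_j')$, and
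\[
|t_j-t_{j+1}|+d(u'_j,u'_{j+1})\le d(u_j,u_{j+1}).
\]
So $u'_0,\dots,u'_m$ is another such chain from $fx_0$ to $fx_1$. As $t_0=0$ and $t_m=1$, its total length is smaller by at least~$1$. This cannot be repeated indefinitely, so $\rho(fx_0,fx_1)=1$.

\subsection{Proof of Theorem~\ref{thm:partial}}

An \df{operation} $\sigma$ for $\ftF$ consists of a set $n_\sigma$, its arity, and for each $X$ a partial map from $n_\sigma$-tuples of points of $X$ to $\ftF X$. We require that if $\sigma(\bar x)$ is defined and $f\colon X\to Y$ is a morphism, then $\sigma(f\bar x)$ is defined and equals $\ftF f(\sigma(\bar x))$. A set $\Sigma$ of operations \df{generates} $\ftF$ if each element of each $\ftF X$ has the form $\sigma(\bar x)$ with $\sigma\in\Sigma$.

\begin{lemma}\label{lem:reduce}
For every nearly bounded $\ftF$ there is a functor $\ftG$ generated by a set of operations such that, if $\ftG$ has an expressive set of (total) formulas, then so does~$\ftF$.
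\end{lemma}
\begin{proof}
If $\ftF$ is $\kappa$-bounded, take $\ftG=\ftF$. Use one operation for each pair $(X_0,t)$, where $X_0$ is carried by a cardinal below $\kappa$ and $t\in\ftF X_0$. It is defined on the $\V$-functors $g\colon X_0\to X$, with value $\ftF g(t)$.

In the other case, let $q_X\colon\ftF X\to\ftG X$ identify points at distance~$0$. This is a natural surjective isometry. Use one operation for each sequence $(X_n,t_n)_{n<\omega}$ of pairs as above, where $\kappa$ bounds the dense subfunctor. It sends non-expansive maps $g_n\colon X_n\to X$ to $\lim_nq(\ftF g_n(t_n))$ if this limit exists. Limits in $\ftG X$ are unique and are preserved by each $\ftG f$, so this is an operation. By density, these operations generate~$\ftG$.

Precomposing modalities with $q$ turns a (total) $\ftG$-formula into a (total) $\ftF$-formula. Its value on $(X,\alpha)$ is that of the original on $(X,q\cdot\alpha)$. It remains to see that every $\ftG$-coalgebra morphism $m\colon(X,q\cdot\alpha)\to(W,\gamma)$ induces the same distances on $X$ as some $\ftF$-coalgebra morphism.

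Let $Y$ be the disjoint union of the sets $X$ and $W$, with injections $u$ and $v$. Give $Y$ the pseudometric that makes $r=[m,1_W]\colon Y\to W$ an isometry; then $u$ and $v$ are non-expansive. Put $\beta(ux)=\ftF u(\alpha x)$ and $\beta(vw)=\ftF v(t_w)$, where $q(t_w)=\gamma(w)$. Then $q\cdot\ftF r\cdot\beta=\gamma\cdot r$. By Theorem~\ref{thm:kant}(3), $q\cdot\ftF r$ is an isometry, so $\beta$ is non-expansive. Now $u\colon(X,\alpha)\to(Y,\beta)$ is the required morphism.\qed
\end{proof}

\begin{lemma}\label{lem:converge}
If a set $\Sigma$ of operations generates $\ftF$, then $z_{\delta+1,\delta}$ is an isomorphism for some ordinal~$\delta$.
\end{lemma}
\begin{proof}
For fixed $i$, the images of the maps $z_{j,i}$ decrease with $j$. So they are equal to a subspace $E_i\subseteq Z_i$ from some $j=i^*\ge i$ on. The connecting maps restrict to surjective $\V$-functors $E_j\to E_i$.

We first bound the cardinality of $E_i$ independently of~$i$. Each $e\in E_i$ is in the image of $z_{i^*+1,i}=z_{i+1,i}\cdot\ftF z_{i^*,i}$. We can therefore choose $\sigma_e\in\Sigma$ and a tuple $\bar e$ in $E_i$ such that $e=z_{i+1,i}(\sigma_e(\bar e))$, with $\sigma_e$ evaluated at~$Z_i$. Consequently,
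\begin{equation}\label{eq:unfold}
z_{i,l+1}(e)=\sigma_e(z_{i,l}\bar e)\qquad(l<i).
\end{equation}
Unfolding these choices assigns to $e$ a possibly infinite $\Sigma$-tree, with root label $\sigma_e$ and the trees of the entries of $\bar e$ as immediate subtrees. By induction on $l\le i$, elements with the same tree have the same image in $Z_l$: use~\eqref{eq:unfold} at successors, and joint injectivity of limit projections otherwise. Taking $l=i$, we see that $E_i$ injects into the set of $\Sigma$-trees.

Next, there is $i_0$ such that $E_j\to E_i$ is an isomorphism whenever $j\ge i\ge i_0$. Otherwise we could find arbitrarily long increasing sequences of ordinals in which no map between consecutive terms is an isomorphism. Let $l$ be above such a sequence. Each term $i$ determines an equivalence relation and a $\V$-category structure on $E_l$, by pulling back along $E_l\to E_i$. These pairs decrease strictly along the sequence. Their number is bounded independently of $l$, a contradiction.

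Choose $i_{n+1}>i_n^*$ for $n<\omega$, and let $\delta=\sup_ni_n$. Then $Z_\delta=\lim_nZ_{i_n}=\lim_nE_{i_n}$, so $Z_\delta\to E_{i_0}$ is an isomorphism. As $Z_{\delta+1}$ maps onto $E_{i_0}$, the map $z_{\delta+1,\delta}$ is surjective. Moreover, $z_{\delta,i_1}$ has the left inverse $Z_{i_1}\to E_{i_0}\cong Z_\delta$. Hence $\ftF z_{\delta,i_1}=z_{\delta,i_1+1}\cdot z_{\delta+1,\delta}$ has a left inverse, and so does $z_{\delta+1,\delta}$. A surjective morphism with a left inverse is an isomorphism.\qed
\end{proof}

In the situation of Lemma~\ref{lem:converge}, $\sem{\tau_\delta}=\alpha_\delta$ is a coalgebra morphism into $(Z_\delta,z_{\delta+1,\delta}^{-1})$ for every $\alpha$. So $\{\tau_\delta\}$ is expressive. The theorem follows by Lemma~\ref{lem:reduce} and Proposition~\ref{prop:sorts}(4).\qed

\subsection{Proof of Theorem~\ref{thm:acc}}

Let $\mu>|\V|$ be an infinite regular cardinal such that $\ftF$ preserves $\mu$-directed colimits, and call an object \emph{small} if its cardinality is below~$\mu$. Every object is the $\mu$-directed colimit of its small subspaces. In any $\mu$-directed colimit, each structure value is attained at some stage, so small objects are $\mu$-presentable.

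In particular, $\ftF$ is bounded. Its terminal sequence thus converges by Lemma~\ref{lem:converge}, and yields a final coalgebra $(X,\alpha)$. Enlarge $\mu$ so that $X$ is small. Let $\ld$ be logical distance on $X$ w.r.t.\ all total formulas. It is attained by a set of formulas, and it suffices to prove $\ld\le\bd_\alpha$: expressivity on other coalgebras then follows by composing with their morphisms into~$X$.

Call a morphism $m\colon X\to W$ with $W$ small \emph{good} if $\sem\phi$ factors through $m$ for every total formula~$\phi$. Up to isomorphism, the morphisms from $X$ to small objects form a set. Choose a witnessing formula for each one that is not good, and let $\psi$, of sort $P$, be the tuple of these formulas. Then $m$ is good as soon as $\sem\psi$ factors through it.

We construct good morphisms $m_n\colon X\to W_n$ and morphisms $g_n\colon W_n\to\ftF W_{n+1}$ with
\begin{equation}\label{eq:good}
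g_n\cdot m_n=\ftF m_{n+1}\cdot\alpha .
\end{equation}
Start with $W_0=(X,\ld)$ and the identity map $m_0$, which is good. If $m_n$ is good, then $\sem{\bigcirc\psi}=\ftF\sem\psi\cdot\alpha=g\cdot m_n$ for some $g\colon W_n\to\ftF P$. Now $\ftF P$ is the $\mu$-directed colimit of the objects $\ftF W$, for small subspaces $W\subseteq P$ that contain the image of $\sem\psi$. Since $W_n$ and $X$ are $\mu$-presentable, $g$ factors through some such $\ftF W_{n+1}$ in such a way that~\eqref{eq:good} holds, with $m_{n+1}$ the corestriction of $\sem\psi$. This $m_{n+1}$ is good.

Let $e_n\colon W_n\to Y$ form the wide pushout of the $m_n$, and put $m=e_n\cdot m_n$. By~\eqref{eq:good}, the morphisms $\ftF e_{n+1}\cdot g_n$ induce $\beta\colon Y\to\ftF Y$ with $\beta\cdot m=\ftF m\cdot\alpha$. As $e_0$ is a $\V$-functor, $\ld(x,y)\le Y(mx,my)\le\bd_\alpha(x,y)$.\qed

\subsection{Proof of Theorem~\ref{thm:main}: (1) implies (2)}

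By Lemma~\ref{lem:reduce}, we may assume that a set $\Sigma$ of operations generates~$\ftF$. Fix a measurable cardinal $\mu$ above $|\V|$, $|\Sigma|$ and the cardinalities of all arities. Fix also an increasing sequence $(\kappa_\xi)_{\xi<\mu}$ of measurable cardinals above~$\mu$. We only consider stages of~\eqref{eq:P} below the supremum of this sequence. For $l\le i$, let $p_{i,l}\colon P_i\to P_l$ be the restriction map; note that $p_{i,l}\cdot\sem{\pi_i}=\sem{\pi_l}$. For each element of each $\ftF P_j$, fix one representation $\sigma(\bar x)$.

\paragraph{Configurations.}
A \emph{configuration} is a pair $c=(i,y)$ of an ordinal $i$, its \emph{level}, and a family $y=(y_s)_{s\in J}$ in $P_i$. For $j<i$, let $\sigma_s(\bar x_s)$ be the chosen representation of $\pr_j(y_s)\in\ftF P_j$. The $j$-th \emph{child} of $c$ is the configuration of level $j$ formed by all entries of the tuples $\bar x_s$, and its \emph{label} is $(\sigma_s)_{s\in J}$. The index set $\coprod_sn_{\sigma_s}$ of the child depends only on the label.

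For configurations with the same index set, we define $c\preceq c'$ by recursion on the level of $c$: for every child $b$ of $c$ there is a child $b'$ of $c'$ with the same label such that $b\preceq b'$.

\begin{lemma}\label{lem:sim}
Let $(i,y)\preceq(i',y')$, with the $j$-th child matched by the $j'$-th child for each $j<i$. If $l\le i'$ is greater than all these $j'$, then some morphism $h\colon P_l\to P_i$ maps $p_{i',l}\,y'$ to~$y$.
\end{lemma}
\begin{proof}
By induction on $i$, there are morphisms $h_j\colon P_{j'}\to P_j$ that map the $j'$-th child of $(i',y')$ to the $j$-th child of $(i,y)$. Since the labels agree and operations commute with morphisms, $\ftF h_j(\pr_{j'}y'_s)=\pr_jy_s$ for all~$s$. Take $h=\langle\ftF h_j\cdot\pr_{j'}\rangle_{j<i}$.\qed
\end{proof}

The next argument is the one we adapt from the theory of better quasi-orders~\cite{She82}.

\begin{lemma}\label{lem:ramsey}
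Let $(c_\xi)_{\xi<\mu}$ be configurations with a common index set of cardinality less than $\mu$. Then $c_\xi\preceq c_\eta$ for some $\xi<\eta$.
\end{lemma}
\begin{proof}
Suppose not, and take an ultrafilter $U$ on $\mu$ as in (M1). We construct sets $A_0\supseteq A_1\supseteq\cdots$ in $U$, and configurations $c_{\xi_0\dots\xi_n}$ for $\xi_0<\dots<\xi_n$ in $A_n$. For fixed $n$, these will share an index set $J_n$ of cardinality less than $\mu$, and satisfy
\begin{equation}\label{eq:bad}
c_{\xi_0\dots\xi_n}\not\preceq c_{\xi_1\dots\xi_{n+1}}\qquad\text{for }\xi_0<\dots<\xi_{n+1}\text{ in }A_n .
\end{equation}
For $n=0$, take $A_0=\mu$ and the given configurations.

Given~\eqref{eq:bad}, choose a child $c_{\xi_0\dots\xi_{n+1}}$ of $c_{\xi_0\dots\xi_n}$ that is not $\preceq$ any equally labelled child of $c_{\xi_1\dots\xi_{n+1}}$. Colour $\{\xi_0,\dots,\xi_{n+1}\}$ by its label. There are $|\Sigma^{J_n}|<\mu$ colours, so we find a homogeneous $A_{n+1}\subseteq A_n$ in $U$. The common label determines $J_{n+1}$, which has cardinality less than~$\mu$. For $\xi_0<\dots<\xi_{n+2}$ in $A_{n+1}$, the configuration $c_{\xi_1\dots\xi_{n+2}}$ is a child of $c_{\xi_1\dots\xi_{n+1}}$ with this label. So~\eqref{eq:bad} holds for $n+1$.

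Finally, choose $\xi_0<\xi_1<\cdots$ in $\bigcap_nA_n\in U$. The levels of $c_{\xi_0},c_{\xi_0\xi_1},\dots$ decrease strictly, which is impossible.\qed
\end{proof}

\paragraph{A point of continuity.}
An \emph{atomic condition} on a pair of tuples $(\bar x,\bar x')$ in an object $X$ is a statement of one of the following forms, where $\sigma,\sigma'\in\Sigma$ and $u\in\V$:
\begin{itemize}
\item $\sigma(\bar x)$ and $\sigma'(\bar x')$ are defined and equal;
\item $\sigma(\bar x)$ and $\sigma'(\bar x')$ are defined, and $u\le\ftF X(\sigma(\bar x),\sigma'(\bar x'))$.
\end{itemize}
There are fewer than $\mu$ atomic conditions, and morphisms preserve them.

We claim that some $\kappa=\kappa_\xi$ has the following property: an atomic condition holds of a family $y$ in $P_\kappa$ whenever it holds of $p_{\kappa,l}\,y$ for all $l<\kappa$. Otherwise, choose a counterexample $y_\xi$ for each $\xi<\mu$. After passing to a subsequence of length $\mu$, the condition is the same for all~$\xi$. Lemma~\ref{lem:ramsey} gives $\xi<\eta$ with $(\kappa_\xi,y_\xi)\preceq(\kappa_\eta,y_\eta)$. This uses at most $\kappa_\xi$ children of the second configuration, and $\kappa_\eta>\kappa_\xi$ is regular. So Lemma~\ref{lem:sim} applies with some $l<\kappa_\eta$. The condition holds of $p_{\kappa_\eta,l}\,y_\eta$, and therefore of its image $y_\xi$, a contradiction.

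Fix such a $\kappa$. The claim gives:
\begin{enumerate}[label=(\alph*)]
\item for $\bar x$ in $P_\kappa$, if $\sigma(p_{\kappa,l}\bar x)$ is defined for all $l<\kappa$, then so is $\sigma(\bar x)$;
\item the cone $(\ftF p_{\kappa,l})_{l<\kappa}$ is jointly injective and initial.
\end{enumerate}

\paragraph{A coalgebra on $P_\kappa$.}
Let ``almost all'' refer to a non-principal $\kappa$-complete ultrafilter on $\kappa$. Since $\kappa$ is strongly inaccessible and $\Sigma$ generates $\ftF$, induction shows that $|P_l|<\kappa$ for $l<\kappa$.

Let $y\in P_\kappa$, and write $\pr_jy=\sigma_j(\bar x_j)$ for $j<\kappa$. Almost all $\sigma_j$ equal a single $\sigma$. For each $l<\kappa$, the tuples $p_{j,l}\bar x_j$ agree for almost all $j\ge l$, as there are fewer than $\kappa$ possibilities. These common values are compatible as $l$ varies, so they are the restrictions of a tuple $\bar x$ in $P_\kappa$. For almost all $j$, the element $\sigma(p_{\kappa,l}\bar x)$ is then defined and equal to $\ftF p_{j,l}(\pr_jy)$. By (a) we may put $\zeta(y)=\sigma(\bar x)$, and for each $l<\kappa$,
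\begin{equation}\label{eq:ultra}
\ftF p_{\kappa,l}(\zeta y)=\ftF p_{j,l}(\pr_jy)\qquad\text{for almost all }j .
\end{equation}

Given $y$, $y'$ and $l$, one $j$ satisfies~\eqref{eq:ultra} for both points. Hence each $\ftF p_{\kappa,l}\cdot\zeta$ is a $\V$-functor, and by (b) so is $\zeta\colon P_\kappa\to\ftF P_\kappa$.

For any coalgebra $(X,\alpha)$ we have $\pr_j\cdot\sem{\pi_\kappa}=\ftF\sem{\pi_j}\cdot\alpha$. So~\eqref{eq:ultra} yields
\[
\ftF p_{\kappa,l}\cdot\zeta\cdot\sem{\pi_\kappa}=\ftF\sem{\pi_l}\cdot\alpha=\ftF p_{\kappa,l}\cdot\ftF\sem{\pi_\kappa}\cdot\alpha\qquad(l<\kappa).
\]
By (b), $\sem{\pi_\kappa}$ is a coalgebra morphism into $(P_\kappa,\zeta)$. Thus $\{\pi_\kappa\}$ is expressive.\qed

\subsection{Proof of Theorem~\ref{thm:main}: the remaining implications}

Liftings of finitary functors are $\omega$-bounded, so (2) implies (3). We assume that (1) fails and refute~(3).

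Choose an infinite field $N$ such that no measurable cardinal exceeds $|N|$. Every set carries a binary relation whose only endomorphism is the identity~\cite{VPH65}. Let $R$ consist of such a relation on $N\setminus\{0\}$ together with the pair $(0,0)$.

\paragraph{Systems.}
We use six relation symbols $r$, each with a set $I_r$ of positions:
\[
I_{\rel{eq}}=I_{\rel{add}}=I_{\rel{mul}}=\{1,2,3\},\qquad I_{\rel{rig}}=I_{\rel{lt}}=\{1,2\},\qquad I_{\rel{one}}=\{2\}.
\]
A \emph{system} $M$ consists of sets $M_1,M_2,M_3$ and relations $r^M\subseteq\prod_{i\in I_r}M_i$. A homomorphism is a triple of maps that preserves the relations. We write $M\to M'$ if one exists. On three copies of $N$, we interpret $\rel{eq},\rel{add},\rel{mul},\rel{rig},\rel{one}$ as
\[
n_1=n_2=n_3,\quad n_1+n_2=n_3,\quad n_1n_2=n_3,\quad(n_1,n_2)\in R,\quad n_2=1 .
\]
For an ordinal $\eta$, the system $W^\eta$ consists of three copies of $N^\eta$. These five relations are defined pointwise, and
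\[
(w,w')\in\rel{lt}\iff\text{for all }\xi'<\xi<\eta,\ \ w(\xi)\ne0\text{ implies }w'(\xi')=1 .
\]
For a system $M$, the system $\ftH M$ has the sets $N\times M_i$. The same five relations are defined componentwise, and
\[
((n,x),(n',x'))\in\rel{lt}^{\ftH M}\iff(x,x')\in\rel{lt}^M\text{ and }(n=0\text{ or }x'\in\rel{one}^M).
\]
Thus $\ftH$ is a functor on systems.

\begin{lemma}\label{lem:descent}
\begin{enumerate}
\item We have $W^\eta\to W^\xi$ for $\xi\le\eta$, and $W^{\xi+1}\to\ftH W^\xi$.
\item If $W^\eta\to\ftH M$, then $W^\xi\to M$ for some $\xi<\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use $w\mapsto w|_\xi$ and $w\mapsto(w(\xi),w|_\xi)$.

For (2), let the homomorphism have components $\langle h_i,g_i\rangle\colon N^\eta\to N\times M_i$. By preservation of $\rel{eq}$, $\rel{add}$, $\rel{mul}$ and $\rel{one}$, the $h_i$ are one and the same unital ring homomorphism $h\colon N^\eta\to N$. On constant functions, $h$ is a field endomorphism that preserves $R$, hence the identity.

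Write $\chi_A$ for the characteristic function of $A\subseteq\eta$. The sets $A$ with $h(\chi_A)=1$ form an ultrafilter~$U$. Given $w\in N^\eta$, let $A=\{\xi\mid w(\xi)=h(w)\}$. Then $w-h(w)+\chi_A$ is invertible, so its image $h(\chi_A)$ is non-zero, and $A\in U$. Thus every partition of $\eta$ into at most $|N|$ parts has a part in $U$, i.e.\ $U$ is $|N|^+$-complete. By (M2), $U$ is principal, so $h$ is evaluation at some $\xi<\eta$.

The triple $g=(g_i)$ is a homomorphism from $W^\eta$ to $M$. Extension by zero, $e\colon N^\xi\to N^\eta$, preserves all relations other than $\rel{one}$. Moreover $(\chi_{\{\xi\}},e(1))\in\rel{lt}$ and $h(\chi_{\{\xi\}})=1$. By the definition of $\rel{lt}^{\ftH M}$, this forces $g_2(e(1))\in\rel{one}^M$. So $g\cdot e$ is a homomorphism from $W^\xi$ to~$M$.\qed
\end{proof}

\paragraph{Systems in pseudometric spaces.}
Let $K$ consist of eleven points: $a_1,a_2,a_3$, one point $b_r$ for each relation symbol, and $s_0,s_1$. The \emph{graph} of a system $M$ has as vertices the points of $K$, the pairs $(i,x)$ with $x\in M_i$, and the pairs $(r,\bar x)$ with $\bar x\in r^M$. Its edges join $(i,x)$ to $a_i$, and join $(r,\bar x)$ to $b_r$ and to each $(i,x_i)$ with $i\in I_r$.

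Call two points of a pseudometric space \emph{near} if their distance is at most $1/2$. For $X$ in $\PMet$ and a map $p\colon K\to X$, define a system $\Gamma(X,p)$ as follows. Its $i$-th set consists of the points near $p(a_i)$. A tuple $\bar x$ of such points lies in $r$ if some point of $X$ is near $p(b_r)$ and near all~$x_i$.

A \emph{drawing} of $M$ in $(X,p)$ is a map from the graph of $M$ to $X$ that extends $p$ and sends adjacent vertices to near points. A drawing exists iff $M\to\Gamma(X,p)$. We call $(X,p)$ \emph{marked} if some $W^\eta$ has a drawing in it. Marked pairs have two closure properties. First, if $(X,p)$ is marked and $g\colon X\to X'$ is non-expansive, then $(X',g\cdot p)$ is marked. Second, a product of a set of marked pairs is marked: by Lemma~\ref{lem:descent}(1), one $\eta$ serves for all factors, and the drawings can be tupled.

\paragraph{The functor.}
Consider the finitary polynomial set functor
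\[
\ftS X=X^K\times\Bigl(K+\coprod_{i=1}^3(N\times X)+\coprod_r(N\times X)^{I_r}\Bigr).
\]
For each $p$, the second factor contains the vertices of the graph of $\ftH\Gamma(X,p)$. The \emph{shape} of an element $(p,v)$ is its image in $\ftS1$. Its \emph{arguments} are its entries from $X$, including the values of~$p$. Its \emph{type} is $v$ if $v\in K$, and otherwise the index $i$ or $r$ of the summand containing~$v$. For $X$ in $\PMet$ we allow three kinds of steps in $\ftS X$:
\begin{itemize}
\item a \emph{slide} between elements of the same shape, whose length is the largest distance between corresponding arguments;
\item an \emph{edge step} of length $1/2$ between $(p,v)$ and $(p,v')$, if $v$ and $v'$ are adjacent in the graph of $\ftH\Gamma(X,p)$;
\item a \emph{jump} of length $0$ between $(p,s_0)$ and $(p,s_1)$, if $(X,p)$ is marked.
\end{itemize}
Let $\ftF X$ be $\ftS X$ with distance the infimum of the lengths of finite paths, truncated at~$1$. A non-expansive $g\colon X\to X'$ induces homomorphisms from $\Gamma(X,p)$ to $\Gamma(X',g\cdot p)$. Hence $\ftS g$ sends steps to steps that are no longer, and $\ftF$ is a lifting of~$\ftS$. The slides make it locally non-expansive.

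Give $K$ the discrete metric and the coalgebra structure $\alpha(v)=(1_K,v)$. For $p\colon K\to X$, the map $\ftF p\cdot\alpha$ is then $v\mapsto(p,v)$.

\paragraph{The states $s_0$ and $s_1$ have logical distance $0$.}
We show by induction that, for each total formula $\phi$ of sort $B$, the pair $(B,\sem\phi)$ is marked and $d(\sem\phi s_0,\sem\phi s_1)=0$. Let $p\colon K\to A$ be the tuple of the arguments of $\phi$, where $A$ is the full product of their sorts. By induction, $(A,p)$ is marked and $d(ps_0,ps_1)=0$. This settles the case of a connective.

For a modality, take $\eta$ with $W^\eta\to\Gamma(A,p)$. Then
\[
W^{\eta+1}\to\ftH W^\eta\to\ftH\Gamma(A,p).
\]
The map $v\mapsto(p,v)$ is a drawing of the last system in $(\ftF A,\ftF p\cdot\alpha)$, so this pair is marked. A jump joins $(p,s_0)$ to $(p,s_1)$. Both properties are preserved by the modality $\ftF A\to B$.

\paragraph{The states $s_0$ and $s_1$ have behavioural distance $1$.}
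Let $f\colon(K,\alpha)\to(Y,\beta)$ be a coalgebra morphism. We must show that $d(fs_0,fs_1)=1$.

We may assume that all distances in $Y$ lie in $\{0,1/2,1\}$. To see this, define pseudometrics on $Y$ as follows: $d_0=0$; $d_{j+1}$ is the pullback along $\beta$ of the distance of $\ftF(Y,d_j)$; and at limit ordinals we take suprema. By induction, the $d_j$ increase, are at most $d$, and take values in $\{0,1/2,1\}$. Their eventual value makes $\beta$ non-expansive, and it suffices to prove the claim for this smaller pseudometric.

Write $t\sim t'$ if $t,t'\in\ftF Y$ are joined by a slide of length~$0$; this is an equivalence relation. All path lengths are now multiples of $1/2$. Slides preserve types, and no edge step involves the types $s_0,s_1$. This gives:
\begin{itemize}
\item[$(*)$] If $t$ and $t'$ are near and have different types, not both among $s_0,s_1$, then $t\sim(p,v)$ and $t'\sim(p,v')$ for some $p$ and some adjacent vertices $v,v'$ of the graph of $\ftH\Gamma(Y,p)$.
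\end{itemize}
Note also that $\Gamma(Y,p)=\Gamma(Y,f)$ when $d(p,f)=0$. The sets and relations of $\ftH\Gamma(Y,f)$ are closed under replacing entries from $Y$ by points at distance~$0$.

We claim that $(Y,f)$ is not marked. Otherwise, take the least $\eta$ such that $W^\eta$ has a drawing in $(Y,f)$. Composing it with $\beta$ gives a drawing $h$ of $W^\eta$ in $\ftF Y$ with $h(v)=(f,v)$ for $v\in K$.

Let $\bar w$ be in the relation $r$ of $W^\eta$, and let $i\in I_r$. Then
\[
a_i,\quad(i,w_i),\quad(r,\bar w),\quad b_r
\]
is a path in the graph of $W^\eta$. By $(*)$, the types along its image under $h$ can change only between $a_{i'}$ and $i'$, between $i'$ and $r'$, or between $r'$ and $b_{r'}$. To get from $a_i$ to $b_r$ in three moves, the types must therefore be $a_i,i,r,b_r$. Every element of $W^\eta$ occurs in an $\rel{eq}$-tuple, so we can define $g_i(w)\in N\times Y$ by letting $(i,g_i(w))$ be the second component of $h(i,w)$.

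Now apply $(*)$ to the three edges of the path. The first shows that $g_i(w_i)$ lies in the $i$-th set of $\ftH\Gamma(Y,f)$. The third shows that the second component of $h(r,\bar w)$ is $(r,\bar u)$ for some $\bar u$ in the relation $r$ of $\ftH\Gamma(Y,f)$. The second shows that $u_i$ and $g_i(w_i)$ have the same entry from $N$, and entries from $Y$ at distance~$0$. Hence $g$ is a homomorphism from $W^\eta$ to $\ftH\Gamma(Y,f)$. By Lemma~\ref{lem:descent}(2), $W^\xi\to\Gamma(Y,f)$ for some $\xi<\eta$. This contradicts the choice of $\eta$ and proves the claim.

A path from $(f,s_0)$ to $(f,s_1)$ must contain a jump, say at $p$. As $(Y,p)$ is marked and $(Y,f)$ is not, $d(p,f)\ge1/2$. The first component has to move by slides from $f$ to $p$ and back, so the path has length at least~$1$. Therefore
\[
d(fs_0,fs_1)\ge d\bigl((f,s_0),(f,s_1)\bigr)=1,
\]
and (3) fails.\qed

\end{document}
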